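\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Root}{\mathit{root}}
\newcommand{\Left}{\mathit{left}}
\newcommand{\Right}{\mathit{right}}
\newcommand{\Size}{\mathit{size}}
\newcommand{\Nil}{\mathit{nil}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Write-Efficient Parallel Sorting with Staggered Starts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blelloch, Fineman, Gibbons, Gu and Shun showed that a CRCW PRAM whose writes
cost $\omega$ can sort $n$ records using $O(n\log n)$ reads, $O(n)$ writes and
$O(\omega\log n)$ depth with high probability. We give a short proof of this
theorem. Every record waits for a random number of rounds and then inserts
itself into a shared binary search tree, which is never rebalanced. The waiting
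keeps both the height of the tree and the number of write conflicts small, no
matter who wins the conflicts. The algorithm has no subroutines, and the only
outside result in its analysis is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

In several nonvolatile memory technologies a write costs far more than a read.
This has prompted a search for algorithms that write little more than their
output. For sequential sorting, a balanced search tree with few rotations
achieves this. The parallel case is harder, because the usual logarithmic-depth
sorts write something for every record in each of $\Theta(\log n)$ stages.
Blelloch, Fineman, Gibbons, Gu and Shun~\cite[Theorem~3.2]{BFGGS} proved that
$O(n)$ writes nevertheless suffice, with optimal reads and logarithmic depth.
That theorem is the subject of this paper. We do not revisit their separate
results on external-memory and cache-oblivious algorithms.

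\myparagraph{Related Work}
The algorithm of~\cite{BFGGS} is a sample sort. Its proof combines Cole's
mergesort~\cite{Cole}, an oversampling bound, a randomized placement procedure,
prefix sums, parallel radix sort, balanced search trees, and two applications of
a deterministic partitioning lemma.

A more direct way to sort on a CRCW PRAM is to send all records down a binary
search tree together and let them compete for the empty positions. This idea
goes back to the parallel quicksorts of Martel and Gusfield~\cite{MG},
Powers~\cite{Powers}, and Chlebus and Vr\v{t}o~\cite{CV}; see
also~\cite{BGSS16}. It makes $\Theta(n\log n)$ writes, since a record writes at
every level that it passes. The closest work to ours is that of Blelloch, Gu,
Shun and Sun~\cite[Section~4]{BGSS18}, who offer a write-efficient version of it
as a simpler alternative to~\cite{BFGGS}. They insert a random permutation in
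batches of doubling size, one batch after another, and postpone slow insertions
to a final round. Their result does not give the theorem of~\cite{BFGGS}: it
requires priority writes, it bounds the writes only in expectation, and its
depth is $O(\log^2 n)$ in a binary-forking model.

We take parallel tree insertion and doubling batches from these papers. Our
geometric ranks are those of skip lists~\cite{Pugh} and zip trees~\cite{TLT}.
The tree we build is a zip tree with ties broken arbitrarily, and our height
bound (Lemma~\ref{lem:height}) follows the argument of~\cite[Lemma~2]{TLT}.
Pipelined access to a search tree appears in~\cite{PVW}, and exponentially
distributed start times are used for graph decomposition in~\cite{MPX}.

\myparagraph{Our Results}
We prove the theorem of~\cite{BFGGS} in its original form, with arbitrary
concurrent writes and with every bound holding with high probability. The step
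that we believe is new is to use a record's rank as its head start. The doubling
batches then travel down the tree in a pipeline, one round apart, so the whole
construction takes $O(\log n)$ rounds. The timing also orders the tree by rank,
which removes the need for priority writes or a random permutation. Both the
height and the number of writes can then be bounded by looking at the coin flips
alone. The complete proof is in Section~\ref{sec:sort}.

\section{Preliminaries and Models}

\myparagraph{Sorting}
The input is an array of $n$ records, and the output is an array of the same
records in key order. Keys are accessed by comparisons. Ties are broken by input
position, so keys are distinct. We write $x<y$ to compare the keys of two
records.

\myparagraph{The Asymmetric PRAM model}
We use the model of~\cite{BFGGS}. Synchronous processors, each with $O(1)$
registers, share a memory. A write to memory costs $\omega>1$, and any other
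instruction costs $1$. Register updates are not writes; thus, as
in~\cite{BFGGS}, a binary search writes only its result. Depth is the running
time when the number of processors is unrestricted, so $D$ ordinary PRAM steps
have depth $O(\omega D)$. Concurrent reads and writes are allowed, and an
arbitrary one of the concurrent writes to a cell succeeds. We charge for the
unsuccessful writes too, and the winner may be chosen by an adversary who knows
all the random bits.

\myparagraph{Probability}
\emph{With high probability} (w.h.p.) means with probability at least
$1-n^{-c}$ for all large $n$, where $c>0$ is any constant fixed in advance. We
set
\[L=\lceil (c+2)\log_2 n\rceil .\]
Hoeffding's inequality~\cite{Hoeffding} states that if $X$ is a sum of $N$
independent random variables with values in $[0,b]$, and $t>0$, then each of the
events $X\ge \mathbb{E}X+t$ and $X\le \mathbb{E}X-t$ has probability at most
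$\exp(-2t^2/(Nb^2))$.

\section{Sorting on the PRAM}\label{sec:sort}

Algorithm~\ref{alg:sort} assigns one processor to each record. It builds a
binary search tree in the memory cells $\Root$, $\Left[x]$ and $\Right[x]$,
which we call \emph{slots}. A slot is either empty ($\Nil$) or holds the index
of a record. The slot $\Root$ is at \emph{level} $0$, and the two slots of a
record placed at level $d$ are at level $d+1$.

\begin{algorithm}[ht]
\caption{\textsc{Staggered-Start Sort}}\label{alg:sort}
\textbf{Input:} An array of $n$ records. Initially $\Root=\Nil$ and
$\Size[\Nil]=0$.\\
The processor of each record $x$ runs the following, in lockstep with the
others.
\begin{enumerate}
\item Set $\Left[x]$ and $\Right[x]$ to $\Nil$. Flip a fair coin until it shows
tails. The \emph{rank} $r(x)$ is the number of heads.

\item Wait until round $L-r(x)$. Then, starting with the slot $s=\Root$, do the
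following once per round.
\begin{enumerate}
\item If $s$ is empty, write $x$ to $s$.
\item Read the record $y$ that is now in $s$. If $y=x$, then $x$ is
\emph{placed}: remember the level of $s$ and wait for Step~3.
\item Otherwise move to the slot $\Left[y]$ if $x<y$, and to $\Right[y]$ if
$x>y$.
\end{enumerate}

\item For $d=11L$ down to $0$: if $x$ is at level $d$, write
$\Size[x]\leftarrow 1+\Size[\Left[x]]+\Size[\Right[x]]$.

\item Search for $x$ from the root, adding up $1+\Size[\Left[y]]$ over the
records $y\le x$ on the path. Write $x$ to that position of the output.
\end{enumerate}
\end{algorithm}

Step~1 is allowed $L+1$ flips, and Step~2 is allowed the rounds $0,\dots,11L$.
A processor that runs out of time raises a shared flag, and the algorithm starts
over. If no flag is raised, Step~2 leaves a search tree on all the records with
levels at most $11L$. Step~3 then computes its subtree sizes, and Step~4 counts
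the records $\le x$. So the output is always correct.

It remains to show that the time limits are unlikely to be reached and that
Step~2 writes little. For this we analyze Steps~1 and~2 with the limits removed,
allowing negative round numbers. The intuition is that the number of records
setting off roughly doubles in each round, and no record overtakes another. A
group therefore spreads over about as many empty slots as it has members. The
first lemma records the effect of this timing. Ancestors are always proper
ancestors.

\begin{lemma}\label{lem:order}
Let $y$ be an ancestor of $x$. Then no record with key between those of $x$ and
$y$ has rank greater than $r(y)$. If moreover $x$ wrote to the slot that holds
$y$, then $r(x)=r(y)$.
\end{lemma}

\begin{proof}
Let $s$ be the slot that holds $y$, and let $d$ be its level. A record $z$ that
visits $s$ does so in round $L-r(z)+d$. The visitors that write to $s$ are the
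earliest ones, and these are the visitors of largest rank. Since $y$ is one of
them, every writer has rank $r(y)$ and no visitor has a greater rank. Finally,
every $z$ between $x$ and $y$ visits $s$. Indeed, each ancestor of $y$ sends $x$
and $y$ in the same direction, so it lies outside the interval between them and
sends $z$ in that direction too.
\end{proof}

The next two lemmas come from reading the coin flips of Step~1 in two different
orders. Reading them record by record bounds the height.

\begin{lemma}\label{lem:height}
With probability at least $1-3n2^{-L}$, every record has rank at most $L$ and
fewer than $10L$ ancestors.
\end{lemma}

\begin{proof}
The probability that some rank exceeds $L$ is at most $n2^{-L}$. Fix a record
$x$, and reveal the flips of the records $y>x$ in increasing key order. Let $m$
be the largest rank revealed before $y$, or $0$ if there is none. Call $y$ a
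\emph{candidate} if $r(y)\ge m$. By Lemma~\ref{lem:order}, every ancestor
greater than $x$ is a candidate.

A record is a candidate exactly when its first $m$ flips are heads. Its next
flip is then a fresh fair coin, and if that flip is heads, $m$ increases. These
extra flips, one for each candidate, are independent and fair; continue them
with new coins once the records run out. If all ranks are at most $L$ and there
are at least $5L$ candidates, then at most $L$ of the first $5L$ extra flips are
heads. By Hoeffding's inequality this has probability at most
$e^{-0.9L}\le 2^{-L}$. The same argument applies to the records smaller than
$x$, and a union bound over the $2n$ choices of record and side completes the
proof.
\end{proof}

Reading all the first flips, then all the second flips, and so on, bounds the
writes.

\begin{lemma}\label{lem:writes}
With probability at least $1-n2^{-L}-e^{-2n/L^4}$, Step~2 makes at most $7n$
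writes.
\end{lemma}

\begin{proof}
List the flips in passes $i=0,1,\dots$, where pass $i$ contains the $(i+1)$-st
flip of each record of rank at least $i$, in key order. The owner of each flip
is determined by the earlier outcomes. The list is therefore a prefix of an
infinite sequence of independent fair flips. Let $G_1,G_2,\dots$ be the lengths
of the maximal runs of tails in that sequence. They are independent, with
$\Pr[G_j>k]=2^{-k}$ for $k\ge0$, and hence $\mathbb{E}G_j^2=6$. Each record owns
exactly one tail, so the records' tails all lie in the first $n$ runs.

Suppose that $x$ writes to a slot and loses to $y$. By Lemma~\ref{lem:order},
$x$ and $y$ have the same rank $i$, and no record between them has a greater
rank. All flips from that of $x$ to that of $y$ in pass $i$ are thus tails, so
the tails of $x$ and $y$ lie in the same run. Now $x$ wins once and never loses
twice to the same record. Hence, if its run has length $G$, it writes at most
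$G$ times. The total number of writes is therefore at most
$G_1^2+\dots+G_n^2$.

With probability at least $1-n2^{-L}$, none of $G_1,\dots,G_n$ exceeds $L$, and
this total equals $\sum_{j\le n}\min(G_j,L)^2$. The latter sum has independent
terms in $[0,L^2]$ and mean at most $6n$. By Hoeffding's inequality it exceeds
$7n$ with probability at most $e^{-2n/L^4}$.
\end{proof}

Together the lemmas yield the theorem of~\cite{BFGGS}.

\begin{theorem}\label{thm:main}
On the Asymmetric CRCW PRAM with arbitrary writes, Algorithm~\ref{alg:sort}
sorts $n$ records w.h.p.\ with $O(n\log n)$ reads, $O(n)$ writes and depth
$O(\omega\log n)$.
\end{theorem}

\begin{proof}
The conclusions of Lemmas~\ref{lem:height} and~\ref{lem:writes} both hold except
with probability $4n2^{-L}+e^{-2n/L^4}$, which is at most $n^{-c}$ for large
$n$. When they hold, every record is placed by round $L+10L$, so no flag is
raised. The $n$ processors then finish in $O(L)$ PRAM steps. This gives
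$O(n\log n)$ reads and other unit-cost instructions, and depth
$O(\omega\log n)$. Steps~1 to~4 make $2n$, at most $7n$, $n$ and $n$ writes
respectively, so there are at most $11n+O(1)$ writes in all.
\end{proof}

From their theorem, Blelloch et al.\ deduce a running time of
$O((n\log n+\omega n)/p+\omega\log n)$ on $p$ processors by Brent's scheduling
principle. That deduction needs care here, because simulating
Algorithm~\ref{alg:sort} round by round on fewer processors would spend writes
on saving registers. Appendix~\ref{app:p} obtains the same running time with all
scheduling costs counted.

\section{Conclusion}

Random starting times alone make parallel insertion into a search tree
write-efficient. They give a sorting algorithm with linear writes and
logarithmic depth whose analysis consists of one observation about timing and
two estimates on fair coins. The algorithm depends on both randomness and
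concurrent writes, so it does not answer the question in~\cite{BFGGS} of whether
these can be avoided.

\appendix
\section{Running on Fewer Processors}\label{app:p}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. To schedule the
work on $p$ processors, we apply Algorithm~\ref{alg:sort} only to a sample and
distribute the records into buckets, as in~\cite{BFGGS}. We then finish each
bucket by counting. We use two standard results for the ordinary arbitrary-write
CRCW PRAM with $O(n/\log n)$ processors. Prefix sums of $n$ numbers take
$O(\log n)$ steps, and $n$ items with integer keys in $[1,n]$ can be sorted in
$O(\log n)$ steps w.h.p.~\cite{RR}.

\begin{theorem}
For every $p\ge1$, an Asymmetric CRCW PRAM with $p$ processors, each with $O(1)$
registers, can sort $n$ records w.h.p.\ in time
$O((n\log n+\omega n)/p+\omega\log n)$.
\end{theorem}

\begin{proof}
Two kinds of phase fit within this time.
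\begin{itemize}
\item An ordinary PRAM computation with $O(n/L)$ processors and $O(L)$ steps can
be simulated with all of its registers kept in memory, in time
$O(\omega L\lceil n/(Lp)\rceil)$. This covers prefix sums, integer sorting, and
Algorithm~\ref{alg:sort} on $O(n/L)$ records. In the last case we keep the same
$L$, and Lemma~\ref{lem:height} still applies.
\item A set of $O(n)$ independent numbered tasks, each consisting of $O(L)$
unit-cost instructions followed by $O(1)$ writes, can be run $p$ at a time, in
time $O(\lceil n/p\rceil(L+\omega))$.
\end{itemize}
The following algorithm consists of a constant number of such phases.
\begin{enumerate}
\item Sample each record independently with probability $1/L$. Pack the sample
using prefix sums, and sort it with Algorithm~\ref{alg:sort}.
\item Give each record a bucket number, equal to one plus the number of smaller
sampled records, by binary search. Integer sort by bucket number, and note where
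each bucket begins.
\item Cut each bucket of size $b$ into $\lceil b/L\rceil$ pieces of at most $L$
records. For each record and each piece of its bucket, one task counts the
smaller records in that piece. Prefix sums of the values $b\lceil b/L\rceil$
number the tasks, and a task finds its bucket by binary search in these sums.
\item For each record, one task adds its $\lceil b/L\rceil$ counts to the
starting position of its bucket and writes the record to that output position.
\end{enumerate}

It remains to check the sizes. Let $N=\lceil 2n/L\rceil$. By Hoeffding's
inequality, fewer than $N$ records are sampled, except with probability
$e^{-2n/L^2}$. In key order, every bucket but the last ends at a sampled record.
Continuing the sampling trials past the last record, we see that the bucket
sizes are then bounded by independent geometric waiting times $B_1,\dots,B_N$.
These satisfy $\mathbb{E}B_j^2\le2L^2$ and $\Pr[B_j>L^2]\le e^{-L}$. So, except
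with probability $Ne^{-L}$, every bucket has size at most $L^2$, and each task
of Step~4 reads at most $L$ counts. Hoeffding's inequality also gives
$\sum_{j\le N}\min(B_j,L^2)^2\le3NL^2$, except with probability $e^{-2N/L^4}$.
The number of tasks in Step~3 is therefore
\[\sum_{\text{buckets}} b\lceil b/L\rceil
\;\le\; n+\frac1L\sum_{\text{buckets}} b^2\;\le\; n+3NL\;=\;O(n).\]
Running the integer sort with failure probability $n^{-c-1}$, the total failure
probability is $O(n^{-c-1})$.
\end{proof}

\end{document}
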